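# Sharp uniform lower bounds for the volume of Hilbert balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the infimum of the Busemann volumes of balls of radius $r$, over all $n$-dimensional Hilbert geometries and all centres, is $\omega_nr^n-\Theta(r^{n-2})$ as $r\to\infty$. The simplex, which is known to minimise the asymptotic volume, is not a minimiser at any finite radius. We also prove a stability theorem at a single radius in terms of flags, and give explicit lower bounds valid at all radii.

## 1. Introduction

Throughout, $n\ge2$, $K\subset\mathbb R^n$ is a convex body, $\mathbb B$ is the Euclidean unit ball and $\omega_n=|\mathbb B|$. Let $B(x,r)$ be the open ball of the Hilbert metric on $\operatorname{int}K$, and $\beta_y$ the Finsler unit ball at $y$. The Busemann and Holmes–Thompson volumes of $B(x,r)$ are
$$V^B(r)=\int_{B(x,r)}\frac{\omega_n}{|\beta_y|}\,dy,\qquad V^{HT}(r)=\int_{B(x,r)}\frac{|\beta_y^\circ|}{\omega_n}\,dy .$$
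The Blaschke–Santaló inequality gives $V^B\ge V^{HT}$. We write $V$ in statements that hold for both volumes. The Hilbert geometry of a simplex is isometric to a normed space, so there $V(r)=v_nr^n$ for a constant $v_n$. In the Busemann case $v_n=\omega_n$. We write $\operatorname{Fl}(P)$ for the number of maximal flags of an $n$-polytope $P$. It is at least $(n+1)!$, with equality only for simplices.

### Known results

- Vernicos [V] proved that $V(r)\ge c_nr^n$ for all $K,x,r$, with an unspecified $c_n>0$. He also proved that the asymptotic volume $\liminf_{r\to\infty}V(r)/r^n$ is finite exactly for polytopes, and is at least a constant times the number of vertices.
- Vernicos and Walsh [VW] showed that the asymptotic volume of a polytope $P$ is $v_n\operatorname{Fl}(P)/(n+1)!$, so that simplices minimise it. This is a limit for fixed $K$ and $x$, and gives no bound at a given radius.
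- In the plane, Cossarini and Sabourau [CS] proved the Holmes–Thompson lower bound $\frac6\pi r^2$ for all Finsler discs of radius $r$ with minimising geodesics.
- Faifman, Vernicos and Walsh [FVW] conjectured a sharp bound for Funk balls in centrally symmetric bodies, and proved it for unconditional bodies. Its limit at radius $0$ is the symmetric Mahler inequality, proved by OpenAI [O]. Its limit at infinity is Kalai's flag inequality, which Winter [W] deduced from [O].

### New results

**Theorem 1.** There are constants $C,c>0$, depending only on $n$, with the following properties.

(a) For every $K$, every centre and every $r>0$,
$$V(r)\ge v_nr^n-Cr^{n-2}.$$

(b) For every $r>0$ there are a polytope and a centre for which
$$V^B(r)\le\omega_nr^n-c\,(1-e^{-2r})^{12}\,r^{n-2}.$$

Thus the unspecified constant of [V] is replaced by the optimal leading coefficient, uniformly in $K$ and $x$. For the Busemann volume, the order of the error term is optimal as well.

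Call $K$ *normalised* if the centre is $0$ and $\mathbb B\subset K\subset n\mathbb B$. Every pointed Hilbert geometry is projectively equivalent to a normalised one (see §2). Let $d_H$ be the Hausdorff distance.

**Theorem 2.** For every positive integer $m$ there is $C=C(n,m)>0$ such that the following holds. Let $K$ be normalised and $0<\varepsilon\le\frac12$. If $d_H(K,P)\ge\varepsilon$ for every $n$-polytope $P$ with $\operatorname{Fl}(P)<m$, then for all $r>0$
$$V(r)\ge\frac{m\,v_n}{(n+1)!}\Big(r-C\log\frac1\varepsilon\Big)_+^n .$$

**Corollary 3.** For each $A\ge1$ there are $c,r_1>0$, depending only on $n$ and $A$, such that the following holds. If $K$ is normalised and $V(r)\le Av_nr^n$ for a single $r\ge r_1$, then $K$ is within $e^{-cr}$ of a polytope with at most $A(n+1)!$ flags.

To deduce this, take $m=\lfloor A(n+1)!\rfloor+1$ and $\varepsilon=e^{-cr}$ in Theorem 2, where $c<1/C$ is so small that $m(1-Cc)^n>A(n+1)!$.

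Our last theorem addresses the dependence on the dimension. Put $\mu_n=4^n/(n!\,\omega_n)$.

**Theorem 4.** For every $K$, every centre and every $r>0$:

(a) $\displaystyle\int_0^rV^{HT}(\rho)\,d\rho\ge\int_0^r\mu_n\rho^n\,d\rho$.

(b) $\displaystyle V^{HT}(r)\ge\max\Big\{\frac1{n+1},\frac{2r}{e^{2r}-1}\Big\}\,\mu_nr^n$.

(c) If $K$ is symmetric about the centre, then $V^{HT}(r)\ge\mu_nr^n$.

The constant $\mu_n$ is optimal in (a)–(c). Moreover, there is an absolute constant $\theta<1$ such that the best constants in Vernicos's inequality $V(r)\ge c_nr^n$ satisfy
$$\frac{\mu_n}{n+1}\le c_n^{HT}\le\mu_n,\qquad \frac{(2/\pi)^n}{n+1}\le\frac{c_n^B}{\omega_n}\le\theta^n. \tag{1}$$

The proof of (c) also establishes the centrally symmetric case of [FVW, Conjecture 1.1] at every radius. Parts (a)–(c) rest on a weighted version of the method of [O], while Theorems 1 and 2 are independent of that method. We do not determine $c_n$ exactly, and the constants $C$ in Theorems 1 and 2 are not explicit.

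## 2. Preliminaries

Take the centre to be $0$. For $\xi\in\operatorname{int}K^\circ$, the projective map $y\mapsto y/(1-\langle\xi,y\rangle)$ replaces $K^\circ$ by $K^\circ-\xi$. Applying John's theorem to $K^\circ$ therefore normalises $K$.

Let $h_K$ be the support function. For unit vectors $u$ put
$$\lambda_u(x)=h_K(u)-\langle u,x\rangle,\qquad \ell_u=\lambda_u/h_K(u),\qquad \delta(x)=\min_u\lambda_u(x).$$
With $\operatorname{osc}=\max-\min$ and $K^y=(K-y)^\circ$, we have the standard formulas
$$d(x,y)=\frac12\operatorname*{osc}_u\,\log\frac{\lambda_u(x)}{\lambda_u(y)},\qquad \beta_y^\circ=\frac12(K^y-K^y). \tag{2}$$
For a polytope it suffices to use the facet normals. If $K$ is normalised, then $\delta/n\le\ell_u\le n+1$ on $K$, so
$$2d(0,x)\le\log\frac{n(n+1)}{\delta(x)}. \tag{3}$$

Let $E=\mathbb R^{n+1}/\mathbb R(1,\dots,1)$, with norm $\frac12\operatorname{osc}_jw_j$. This is the Hilbert geometry of the simplex. The orderings of the coordinates divide $E$ into $(n+1)!$ congruent chambers. We use two standard principles.

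**(L)** Suppose $g_0,\dots,g_n$ are obtained from the $\lambda_u$ by taking positive multiples, minima and maxima. Then $g_j(x)/g_j(y)$ lies between the extreme values of $\lambda_u(x)/\lambda_u(y)$. By (2), the map $(\log g_j)_j:\operatorname{int}K\to E$ is $1$-Lipschitz. By the area formula it does not increase either volume.

**(D)** Let $\Psi$ be a continuous map from $\operatorname{int}K$ to an $n$-dimensional vector space. Suppose that on $\partial B(0,r)$ it is homotopic to a linear isomorphism through maps avoiding $0$. Then, by degree theory, $\Psi(B(0,r))$ contains every connected open set that contains $0$ and misses $\Psi(\partial B(0,r))$.

## 3. Proof of Theorem 2

Let $p=(p_1,\dots,p_M)$ be a list of points whose convex hull $P$ has $0$ in its interior. Call $\gamma\in(0,1]$ a *gap* of $p$ if, for every unit vector $u$, the set
$$\{p_j:\ h_P(u)-\langle u,p_j\rangle\le\gamma\}$$
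lies in a face of $P$ on which $\langle u,\cdot\rangle>0$. Such a face is proper.

Every $p$ has a gap. Otherwise take counterexamples with $\gamma_k\to0$ and $u_k\to u$, and with the displayed set independent of $k$. This set lies in the face exposed by $u$. On that face $\langle u_k,\cdot\rangle>0$ for large $k$, a contradiction.

**Lemma 5.** Let $K$ be normalised, let $\gamma$ be a gap of $p$, and suppose that $d_H(K,P)\le\eta:=\gamma/(8(n+1))$. Then
$$V(r)\ge\frac{\operatorname{Fl}(P)\,v_n}{(n+1)!}(r-r_0)_+^n,\qquad r_0=\frac12\log\frac{4n(n+1)^2}{\gamma}.$$

*Proof.* The set $U_j=\{u:\lambda_u(p_j)\ge\gamma/2\}$ is compact. It is nonempty because it contains every $u$ with $\langle u,p_j\rangle\le0$. For each $j$, and each face $F\ne P$ including $F=\emptyset$, put
$$G_j(x)=\min_{u\in U_j}\lambda_u(x),\qquad H_F(x)=\max_{j:\,p_j\notin F}G_j(x).$$

Any $x\in\operatorname{int}K$ is within $\eta$ of a convex combination of $n+1$ of the points. Some $p_j$ has weight at least $1/(n+1)$ in this combination. Since $\lambda_u\ge-\eta$ on $P$, we get
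$$H_\emptyset(x)\ge G_j(x)\ge\frac{\gamma}{2(n+1)}-2\eta=\frac{\gamma}{4(n+1)}. \tag{4}$$

*A map to the barycentric fan.* For $t>0$ let $F_t(x)$ be the smallest face containing $\{p_j:G_j(x)>t\}$. These faces decrease as $t$ increases, and $F_t(x)\subset F$ exactly when $H_F(x)\le t$. For $t<\delta(x)$ we have $F_t(x)=P$.

Choose $u_x$ with $\lambda_{u_x}(x)=\delta(x)$. If $G_j(x)>t\ge\delta(x)$, then $u_x\notin U_j$, so $h_P(u_x)-\langle u_x,p_j\rangle<\gamma/2+\eta\le\gamma$. By the definition of a gap,
$$\langle u_x,\cdot\rangle>0\ \text{ on }F_t(x)\qquad\text{for all } t\ge\delta(x). \tag{5}$$
Hence $F_t(x)$ is a nonempty proper face exactly when $\delta(x)\le t<H_\emptyset(x)$.

For each nonempty proper face $F$, fix a relative interior point $b_F$ and put
$$\tau_F(x)=\int_{\{t:\,F_t(x)=F\}}\frac{dt}t=\Big(\log\frac{\min_{F'\subsetneq F}H_{F'}(x)}{H_F(x)}\Big)_+,\qquad \Psi(x)=\sum_F\tau_F(x)\,b_F .$$
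The map $\Psi$ is continuous, and the faces with $\tau_F(x)>0$ form a chain. The points $b_F$ define a barycentric subdivision of $\partial P$. So every vector is uniquely a positive combination of the $b_F$ along a chain, and its gauge $\|\cdot\|_P$ is the sum of the coefficients. By (3) and (4),
$$\|\Psi(x)\|_P=\log\frac{H_\emptyset(x)}{\delta(x)}\ge2\big(d(0,x)-r_0\big).$$

Let $d(0,x)=r>r_0$. Then $\Psi(x)\neq0$, so (5) gives $\langle u_x,\Psi(x)\rangle>0$. Also $\delta(x)<1$ by (3), so $\langle u_x,x\rangle>0$. Thus the linear homotopy from $\Psi$ to the identity avoids $0$ on $\partial B(0,r)$. By (D),
$$\Psi(B(0,r))\supset\{z:\|z\|_P<2(r-r_0)\}. \tag{6}$$

*Each flag contributes a chamber.* For a flag $f=(f_0\subset\dots\subset f_{n-1})$, put $f_{-1}=\emptyset$. Let $W_f$ be the set of $x\in B(0,r)$ for which $\Psi(x)$ lies in the open cone spanned by $b_{f_0},\dots,b_{f_{n-1}}$. The sets $W_f$ are open and pairwise disjoint.

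For $x\in W_f$, the face $F_t(x)$ takes successively the values $P,f_{n-1},\dots,f_0,\emptyset$. Hence $\tau_{f_k}=\log H_{f_{k-1}}-\log H_{f_k}$ on $W_f$. By (6), the image of $W_f$ under $(\log H_{f_k})_{k=-1}^{n-1}$ contains
$$\{w\in E:\ w_{-1}>w_0>\dots>w_{n-1},\ \ w_{-1}-w_{n-1}<2(r-r_0)\}.$$
This set has volume $v_n(r-r_0)^n/(n+1)!$. Apply (L) and sum over the flags. ∎

*Proof of Theorem 2.* Let $c_n>0$ be a constant with $V(r)\ge c_nr^n$ for all balls, as provided by [V] or Theorem 4(b). Fix $M\ge n+1$ with $Mc_n8^{-n}\ge mv_n/(n+1)!$.

*Step 1: a polynomial bound for gaps.* Write $P_p$ for the convex hull of $p$, and set
$$X=\{p\in(\mathbb R^n)^M:\tfrac12\mathbb B\subset P_p\subset n\mathbb B\},\qquad Z=\{p\in X:\operatorname{Fl}(P_p)<m\}.$$
The set $X$ is compact and semialgebraic. The set $Z$ is semialgebraic, because the face lattice is determined by the signs of finitely many determinants. On $X$ define
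$$\chi(p)=\min\Big\{1,\inf_{z\in Z}d_H(P_p,P_z)\Big\},\qquad \psi(p)=\sup_{q,\gamma}\Big(\frac{\gamma}{8(n+1)}-d_H(P_p,P_q)\Big)_+ .$$
The supremum is over $q\in X\setminus Z$ and gaps $\gamma$ of $q$. An empty infimum is $\infty$ and an empty supremum is $0$.

Both functions are Lipschitz, and they are semialgebraic by the Tarski–Seidenberg theorem. Taking $q=p$ shows that $\psi>0$ off $Z$, so $\psi^{-1}(0)\subset\chi^{-1}(0)$. For continuous semialgebraic functions on a compact semialgebraic set, this inclusion implies the Łojasiewicz inequality $\chi^k\le C'\psi$ for some $k$ and $C'$ [BCR, Corollary 2.6.7]. So there is $N=N(n,m)\ge2$ such that, for $0<\varepsilon\le\frac12$,
$$\chi(p)\ge\varepsilon/2\ \Longrightarrow\ \psi(p)>\varepsilon^N. \tag{7}$$

*Step 2: a dichotomy.* We may assume $r>C\log(1/\varepsilon)$. Take $C$ so large that this implies
$$\sigma:=ne^{-r/2}\le\varepsilon^N\le\varepsilon/2\qquad\text{and}\qquad\tfrac12\log(n(n+1))\le\tfrac38r .$$
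Start with any $p_1\in K$. If $\operatorname{conv}(p_1,\dots,p_{j-1})$ is not within $\sigma$ of $K$, there is $u_j$ with $\lambda_{u_j}(p_i)>\sigma$ for all $i<j$. In that case choose $p_j\in K$ with $\lambda_{u_j}(p_j)=0$, and continue.

Suppose this produces $M$ points. We then use a quantitative form of the packing argument of [V]. Put $x_j=(1-e^{-r})p_j$. Since $\delta(x_j)\ge e^{-r}$, (3) gives $d(0,x_j)\le7r/8$. For $i<j$ we have $\lambda_{u_j}(x_i)\ge\sigma$ and $\lambda_{u_j}(x_j)\le ne^{-r}$, while $\lambda_u(x_i)\le\lambda_u(x_j)$ for some $u$. So $d(x_i,x_j)\ge r/4$ by (2). Hence $B(0,r)$ contains $M$ disjoint balls of radius $r/8$, and the choice of $M$ gives the theorem.

Otherwise the process stops earlier. Repeating points if necessary, we get $p\in X$ with $d_H(K,P_p)\le\sigma$. The hypothesis on $K$ gives $\chi(p)\ge\varepsilon/2$. By (7), there are $q\in X\setminus Z$ and a gap $\gamma$ of $q$ with
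$$\frac\gamma{8(n+1)}>d_H(P_p,P_q)+\varepsilon^N\ge d_H(K,P_q).$$
In particular $\gamma\ge\varepsilon^N$. Since $\operatorname{Fl}(P_q)\ge m$, Lemma 5 gives the theorem after enlarging $C$. ∎

## 4. Proof of Theorem 1(a)

Constants in this section depend only on $n$. For bounded $r$ the claim is trivial once $C$ is large. So assume that $r$ is large, that $K$ is normalised, and that $V(r)\le v_nr^n$.

By Corollary 3 with $A=1$, the body $K$ is within $e^{-cr}$ of a simplex. Rescaling that simplex gives a simplex $\Delta$ with
$$\Delta\subset K\subset(1+\kappa^2)\Delta,\qquad\kappa^2=3e^{-cr}.$$
Write $\Delta=\{y_0\ge0,\dots,y_n\ge0\}$, where the $y_j$ are affine and $y_j(0)=1$. On $K$ we have $y_j\ge-\kappa^2$ and $1\le\max_jy_j\le2n+1$. Each $\ell_u$ is nonnegative on $\Delta$ and equals $1$ at $0$, so
$$\ell_u=\sum_j\alpha_j(u)y_j,\qquad\alpha_j(u)\ge0,\qquad\sum_j\alpha_j(u)=1 .$$
Define
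$$g_j(x)=\min_{u:\ \alpha_j(u)\ge\kappa}\frac{\ell_u(x)}{\alpha_j(u)},\qquad\Theta=(\log g_j)_j:\operatorname{int}K\to E.$$
The minimum is over a nonempty set. Indeed, some $\ell_u$ is at least $1$ at the vertex of $\Delta$ opposite to $\{y_j=0\}$, which forces $\alpha_j(u)\ge1/(2n+1)$.

From $y_i\ge-\kappa^2$ we get $g_j\ge y_j-\kappa$. Therefore
$$\max_jg_j\ge(1-\kappa)\max_jy_j\ge(1-\kappa)\max_u\ell_u .$$
For all $u$ and $j$ we have $\alpha_j(u)\le\kappa+\ell_u/g_j$. Summing over $j$ gives
$$1-(n+1)\kappa\le\Big(\min_u\ell_u\Big)\sum_j\frac1{g_j}.$$
By (2), these two inequalities imply
$$2d(0,x)\le\Phi(\Theta(x))+2C_1\kappa,\qquad\text{where }\ \Phi(w)=\max_jw_j+\log\sum_je^{-w_j}.$$
Put $R=r-C_1\kappa$. The convex open set $O=\{\Phi<2R\}\subset E$ contains $0$ and misses $\Theta(\partial B(0,r))$.

The map $Y=(y_j)_j:\mathbb R^n\to E$ is a linear isomorphism. Let $x\in\partial B(0,r)$. Some $u$ has $\ell_u(x)\le(n+1)e^{-2r}$, and some $i$ has $\alpha_i(u)\ge1/(n+1)$. Then $g_i(x)\le(n+1)^2e^{-2r}<\frac12$, and so $y_i(x)<1$. On the other hand some $j$ has $y_j(x)\ge1$, and so $g_j(x)>\frac12$. The functional $w_j-w_i$ is thus positive at both $\Theta(x)$ and $Y(x)$. Hence the linear homotopy between these maps avoids $0$ on $\partial B(0,r)$. By (D) and (L),
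$$V(r)\ge\operatorname{Vol}_E(O).$$

On a chamber of $E$, use as linear coordinates the successive differences $t_1,\dots,t_n>0$ of the increasingly ordered $w_j$. The ball of radius $R$ is given there by $\sum t_k<2R$, and
$$\Phi(w)\le\sum_kt_k+\log(1+ne^{-t_1})\le\sum_kt_k+ne^{-t_1}.$$
So the part of the ball outside $O$ satisfies $2R-ne^{-t_1}\le\sum t_k<2R$. Integrating first in $t_n$ and then in $t_1$ shows that this set has Lebesgue measure at most $n(2R)^{n-2}$. Consequently
$$V(r)\ge v_nR^n-C_2R^{n-2}.$$
Since $r-R$ is exponentially small in $r$, this proves (a). ∎

## 5. Cones and truncated triangles

### Two integrals on the cone

Let $\mathcal C=\{e^s(1,y):s\in\mathbb R,\ y\in\operatorname{int}K\}$, with base point $o=(1,0)$. Extend the $\ell_u$ to linear forms on $\mathbb R^{n+1}$, so that $\ell_u(o)=1$. Thompson's Finsler norm on $\mathcal C$ is $\max_u|d\log\ell_u|$. Let $Q_X$ be its unit ball at $X$, so that $Q_X^\circ=\operatorname{conv}\{\pm\ell_u/\ell_u(X)\}$. Put
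$$T(r)=\{X:e^{-r}<\ell_u(X)<e^r\text{ for all }u\},$$
$$I(r)=\int_{T(r)}\frac{dX}{|Q_X|},\qquad J(r)=\int_{T(r)}|Q_X^\circ|\,dX .$$

These integrals do not depend on the coordinates, and we compute them in the coordinates $(s,y)$. The fibre of $T(r)$ over $y$ has length $2(r-d(0,y))_+$. The norm of a tangent vector $(\dot s,\dot y)$ is $\max_{\xi\in K^y}|\dot s-\langle\xi,\dot y\rangle|$. So the fibre of the unit ball over $\dot y$ has length $2(1-\|\dot y\|_{\beta_y})_+$, and the unit ball has volume $2|\beta_y|/(n+1)$. Therefore
$$I(r)=\frac{n+1}{\omega_n}\int_0^rV^B(\rho)\,d\rho. \tag{8}$$

The dual unit ball is the convex hull of $\{1\}\times(-K^y)$ and $\{-1\}\times K^y$. It is centrally symmetric, so by Brunn's theorem its largest horizontal section is the central one, namely $\beta_y^\circ$. Denoting its volume by $A(y)$, we get
$$J(r)=\int_{B(0,r)}2\big(r-d(0,y)\big)A(y)\,dy,\qquad A(y)\le2|\beta_y^\circ|. \tag{9}$$

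For a product of cones, both $T(r)$ and $Q_X$ are products. Hence $I$ is multiplicative. For a half-line, $I(r)=r$.

### A planar example

Let $V_\varepsilon$ be the Busemann area function of the quadrilateral whose cone is
$$\mathcal C_\varepsilon=\{X\in(0,\infty)^3:X_1+X_2>\varepsilon X_0\},$$
with base point $(1,1,1)$.

**Lemma 6.** There is an absolute constant $C_0$ such that, if $\rho>0$, $q=e^{2\rho}$ and $0<\varepsilon q\le\frac12$, then
$$\frac{V_\varepsilon(\rho)}\pi\le\rho^2-\frac{\varepsilon^2(q-1)^4}{72q^2}+C_0\varepsilon^3q^3 .$$

*Proof.* Use the coordinates $u_i=\log x_i$, where $x_i=X_i/X_0$ for $i=1,2$. The ball is
$$\{\operatorname{osc}(0,u_1,u_2,u_3)<2\rho\},\qquad u_3=\log\frac{x_1+x_2-\varepsilon}{2-\varepsilon}.$$
It lies in the hexagon $H=\{\operatorname{osc}(0,u_1,u_2)<2\rho\}$, which has area $12\rho^2$. It misses two disjoint corners of $H$, parametrised by $s_1,s_2>0$ as follows:
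$$x_i=\frac{1+s_i}q,\ \ s_1+s_2<\varepsilon(q-1);\qquad\qquad x_i=q(1-s_i),\ \ s_1+s_2<\varepsilon(1-q^{-1}).$$
Indeed $u_3<-2\rho$ on the first corner and $u_3>2\rho$ on the second. Their total area in the coordinates $u_i$ is
$$\tfrac12\varepsilon^2(1-q^{-1})^2(1+q^2)+O(\varepsilon^3q^3).$$

At a point of $H$ we have $x_i\ge2\varepsilon$. The tangent unit ball is twice the set
$$\{\operatorname{osc}(0,\dot u_1,\dot u_2,\dot u_3)\le1\},\qquad\dot u_3=\frac{x_1\dot u_1+x_2\dot u_2}{x_1+x_2-\varepsilon}.$$
On the hexagon $\operatorname{osc}(0,\dot u_1,\dot u_2)\le1$, of area $3$, the constraints $|\dot u_3-\dot u_i|\le1$ are redundant. For example,
$$|\dot u_3-\dot u_1|=\frac{|x_2(\dot u_2-\dot u_1)+\varepsilon\dot u_1|}{x_1+x_2-\varepsilon}\le\frac{x_2+\varepsilon}{x_1+x_2-\varepsilon}\le1 .$$
The constraint $|\dot u_3|\le1$ removes two right triangles at $\pm(1,1)$, with legs $\varepsilon/x_1$ and $\varepsilon/x_2$. So the tangent unit ball has area $4(3-z)$, where $z=\varepsilon^2e^{-u_1-u_2}\le\varepsilon^2q^2$.

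Integrating over the four quadrants of $H$ gives
$$\int_Hz\,du=\varepsilon^2\Big((q-1)^2+(1-q^{-1})^2+\frac{(q-1)^2}q\Big)=\varepsilon^2(1-q^{-1})^2(1+q+q^2).$$
Since $(1-z/3)^{-1}\le1+z/3+z^2$, we conclude that
$$\frac{12}\pi V_\varepsilon(\rho)\le12\rho^2+\varepsilon^2(1-q^{-1})^2\Big[\frac{1+q+q^2}3-\frac{1+q^2}2\Big]+O(\varepsilon^3q^3).$$
The bracket equals $-(q-1)^2/6$. ∎

*Proof of Theorem 1(b).* Take the $n$-polytope with cone $\mathcal C_\varepsilon\times(0,\infty)^{n-2}$, where $\varepsilon=\eta e^{-2r}$ and $\eta\le\frac12$. By multiplicativity and (8),
$$\frac{n+1}{\omega_n}\int_0^tV^B=\frac{3t^{n-2}}\pi\int_0^tV_\varepsilon\qquad(t>0).$$
Differentiate at $t=r$ and apply Lemma 6 for $\rho\le r$. This gives
$$\frac{n+1}{\omega_n}V^B(r)\le(n+1)r^n-r^{n-2}\Big(\frac{\eta^2(1-e^{-2r})^4}{24}-3(n-1)C_0\eta^3\Big).$$
Now choose $\eta=c'(1-e^{-2r})^4$ with $c'=c'(n)$ small. ∎

*Proof of the last inequality in (1).* Integrating Lemma 6 shows that $\theta_0:=I_{\mathcal C_\varepsilon}(1)<1$ for some fixed small $\varepsilon$. Let $k=\lfloor(n+1)/3\rfloor\ge n/4$. The cone $\mathcal C_\varepsilon^k\times(0,\infty)^{n+1-3k}$ has $I(1)=\theta_0^k$. By (8), $I(1)\ge c_n^B/\omega_n$. So we may take $\theta=\theta_0^{1/4}$. ∎

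## 6. Explicit constants

For constant weights, the next proposition is the symmetric Mahler inequality for polytopes. Its proof follows the scheme of [O], from which Step 2 is taken. The planar domain used in [O] is due to Gross [G], whose construction also covers the case $\nu_+=\nu_-$ of Step 1. The new point is to use variable, and possibly different, weights on the two boundary arcs.

**Proposition 7.** Let $\nu_+,\nu_-$ be positive real-analytic functions on $[a,b]$, each with integral $\frac12$. Assume either that $\nu_-=\nu_+$ or that $\nu_-(t)=\nu_+(a+b-t)$ for all $t$. Put $t_0=\int_a^bt(\nu_++\nu_-)\,dt$.

Let $L_1,\dots,L_N$ be pairwise nonproportional nonzero linear forms spanning $(\mathbb R^d)^*$. Suppose that some $x_0$ satisfies $L_j(x_0)=t_0$ for all $j$. Then, with $\Pi=\{x:a<L_j(x)<b\text{ for all }j\}$,
$$\int_\Pi\Big|\operatorname{conv}\big\{\nu_+(L_jx)L_j,\ -\nu_-(L_jx)L_j:\ 1\le j\le N\big\}\Big|\,dx\ge\frac1{d!}.$$

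*Proof. Step 1: a planar domain.* Define a Lipschitz function $\varphi$ on the circle by
$$\int_{\varphi(\pm\vartheta)}^b\nu_\pm(t)\,dt=\frac\vartheta{2\pi}\qquad(0\le\vartheta\le\pi).$$
Let $F$ be holomorphic on the unit disc, with $\operatorname{Re}F(e^{i\vartheta})=\varphi(\vartheta)$ and $F(0)=t_0$. Then $F'\in H^2$, and $F$ is continuous on the closed disc. By reflection, $F$ extends analytically across the open upper and lower semicircles. On these arcs,
$$\operatorname{Re}\big[(1-z^2)F'(z)\big]=-2\sin\vartheta\ \varphi'(\vartheta)>0 .$$
By the Poisson formula this real part is also positive inside the disc. Thus $G(\zeta)=F(\tanh\zeta)$ has $\operatorname{Re}G'>0$ on the strip $|\operatorname{Im}\zeta|\le\pi/4$. Integrating along segments gives
$$\operatorname{Re}\frac{G(\zeta_1)-G(\zeta_2)}{\zeta_1-\zeta_2}>0\qquad(\zeta_1\ne\zeta_2).$$

The two open semicircles are mapped to graphs of real-analytic functions $\sigma_+,\sigma_-$ on $(a,b)$. Applying the last inequality to two boundary points whose images have the same real part gives $\sigma_+>\sigma_-$. So $F$ is injective on the circle, and maps the disc conformally onto
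$$\Lambda=\{t+is:\ a<t<b,\ \sigma_-(t)<s<\sigma_+(t)\}.$$
It carries the uniform probability on the circle to the measures $\nu_\pm(t)\,dt$ on the two graphs.

Our symmetry assumption gives $F(\bar z)=\overline{F(z)}$ or $F(-z)=a+b-F(z)$. So the two graphs are congruent. They are distinct and have the same endpoints, hence neither $\sigma_+$ nor $\sigma_-$ is affine.

*Step 2: a mass estimate.* Call $S\subset\{1,\dots,N\}$ a basis if $L_S=(L_j)_{j\in S}$ is an isomorphism onto $\mathbb R^S$. Extend the forms complex-linearly, and put $Z_S(w)=L_S^{-1}\big((F(w_j))_{j\in S}\big)$. Let $P_S$ be the probability, for $w$ uniform on the torus, that $L_jZ_S(w)\in\overline\Lambda$ for all $j$. We claim that
$$\sum_SP_S\ge1. \tag{10}$$

We use the following case of the monotonicity and comparison theorems for Lelong numbers [De, Ch. III, (5.5) and Theorem 7.1]; a direct proof for the maps used below is in [O]. Let $\Omega\subset\mathbb C^d$ be pseudoconvex, and let $g:\Omega\to\mathbb C^N$ be holomorphic. Suppose that $\{|g|\le t\}$ is compact for each $t<1$, and that $g$ has a single zero $x_0$, near which $|g(z)|\asymp|z-x_0|^k$. Then
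$$\int_{\{|g|<1\}}\sum_{|S|=d}\big|\det{}_{\mathbb C}Dg_S\big|^2\ge\frac{(\pi k)^d}{d!}.$$

Apply this to the analytic polyhedron $\Omega=\{z:L_jz\in\Lambda\text{ for all }j\}$ and to $g_j=(F^{-1}\circ L_j)^k$. Only bases contribute to the sum. In the term of $S$, substitute $z=Z_S(w)$ and $w_j=s_j^{1/(2k)}e^{i\vartheta_j}$. The area element $k^2|w_j|^{2k-2}\,dA(w_j)$ becomes $\frac k2\,ds_j\,d\vartheta_j$. Therefore
$$\frac1{d!}\le\sum_S\int_{\{s_j>0,\ \sum s_j<1\}}\int_{[0,2\pi]^d}\mathbf 1\{Z_S(w)\in\Omega\}\,\frac{d\vartheta}{(2\pi)^d}\,ds .$$
As $k\to\infty$ we have $w_j\to e^{i\vartheta_j}$. By the reverse Fatou lemma, the upper limit of the right side is at most $\sum_SP_S/d!$. This proves (10).

*Step 3: real simplices.* For $x\in\Pi$ let
$$Y_x=\{y\in\mathbb R^d:\ \sigma_-(L_jx)\le L_jy\le\sigma_+(L_jx)\text{ for all }j\}.$$
For a basis $S$ and signs $\epsilon\in\{+,-\}^S$, call $(S,\epsilon)$ *feasible at $x$* if the solution $y$ of $L_jy=\sigma_{\epsilon_j}(L_jx)$, $j\in S$, lies in $Y_x$. Changing variables to $x=\operatorname{Re}Z_S$ turns (10) into
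$$1\le\int_\Pi\ \sum_{(S,\epsilon)\text{ feasible at }x}|\det L_S|\prod_{j\in S}\nu_{\epsilon_j}(L_jx)\,dx. \tag{11}$$

For almost every $x$, no point of $Y_x$ has more than $d$ active constraints. To see this, note that more than $d$ active constraints include a minimal linear dependence $\sum c_jL_j=0$, which has at least three terms. Then
$$\sum c_j\,\sigma_{\epsilon_j}(L_jx)=0 .$$
The left side is analytic on $\Pi$. Suppose it vanished identically. Take all but one of these $L_jx$ as independent variables, and differentiate in two different ones. This would show that $\sigma_+$ or $\sigma_-$ is affine, contrary to Step 1. So each of these finitely many equations holds only on a null set.

For the remaining $x$, distinct feasible pairs give distinct vertices of $Y_x$. The normal cones at these vertices are generated by $\{\epsilon_jL_j\}_{j\in S}$ and have disjoint interiors. Hence the simplices
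$$\operatorname{conv}\big(\{0\}\cup\{\epsilon_j\nu_{\epsilon_j}(L_jx)L_j:j\in S\}\big)$$
have disjoint interiors. They lie in the convex hull in the statement, and their volumes are the summands of (11) divided by $d!$. ∎

*Proof of Theorem 4.* The volumes and integrals below are continuous in $K$, by (2) and (9). So we may assume that $K$ is a polytope, symmetric in case (c).

(a) Apply Proposition 7 with $d=n+1$ to the facet forms of $\mathcal C$, normalised to equal $1$ at $o$. Take $[a,b]=[e^{-r},e^r]$, $\nu_\pm(t)=1/(4rt)$ and $x_0=t_0o$. Together with (9), this gives
$$\frac{(4r)^{n+1}}{(n+1)!}\le J(r)\le4\omega_n\int_0^rV^{HT}(\rho)\,d\rho, \tag{12}$$
which is (a).

(b) Since $V^{HT}$ is increasing, (a) gives $V^{HT}(r)\ge\mu_nr^n/(n+1)$.

For the second bound, use scale invariance to compute $J(r)$ on $\{X:e^{-2r}<\ell_u(X)<1\text{ for all }u\}$. For $0<t<1$, the homothety $X\mapsto o+t(X-o)$ maps this set onto the corresponding set for $r'$, where $1-e^{-2r'}=t(1-e^{-2r})$. It increases every $\ell_u(X)$, so it shrinks $Q_X^\circ$. Hence $J(r')\le t^{n+1}J(r)$. In other words, $J(r)/(1-e^{-2r})^{n+1}$ is nondecreasing. By (9) and (12),
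$$4\omega_nV^{HT}(r)\ge J'(r)\ge\frac{2(n+1)}{e^{2r}-1}\,J(r)\ge\frac{2(4r)^{n+1}}{n!\,(e^{2r}-1)} .$$

(c) Write $K=\{x:|L_jx|\le1\text{ for all }j\}$, so that $K^x=\operatorname{conv}\{\pm L_j/(1\mp L_jx)\}$. With $T=\tanh r$ we have $B(0,r)=T\operatorname{int}K$. Apply Proposition 7 with $d=n$, $[a,b]=[-T,T]$, $\nu_\pm(t)=1/(4r(1\mp t))$ and $x_0=0$. We obtain
$$\int_{TK}|K^x|\,dx\ge\frac{(4r)^n}{n!}=\frac{2^n}{n!}\Big(\log\frac{1+T}{1-T}\Big)^n. \tag{13}$$
By (2) and the Brunn–Minkowski inequality, $|\beta_x^\circ|\ge|K^x|$. This proves (c). With $T=1-e^{-R}$, inequality (13) is exactly the bound conjectured in [FVW] for the Funk ball of radius $R$.

*Optimality and (1).* At the centre of a cube, $V^{HT}(r)/r^n\to|K||K^\circ|/\omega_n=\mu_n$ as $r\to0$. So $\mu_n$ is optimal in (a)–(c), and $c_n^{HT}\le\mu_n$. The lower bounds in (1) follow from (b), from $V^B\ge V^{HT}$, and from $n!\,\omega_n^2\le(2\pi)^n$. The remaining upper bound was proved in §5. ∎
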